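\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\LL}{\mathbf{L}}

\begin{document}

\title{A topological obstruction to rational reductions\\ of multiple polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
A multiple polylogarithm of depth $d$ and weight $n=k_1+\dots+k_d$ is given by the series
$$
\Li_{k_1,\dots,k_d}(x_1,\dots,x_d)=\sum_{0<l_1<\dots<l_d}
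\frac{x_1^{l_1}\cdots x_d^{l_d}}{l_1^{k_1}\cdots l_d^{k_d}}.
$$
Charlton, Radchenko and Rudenko reduced all of them, modulo products and lower depth, to the single function $\Li_{n-d+1,1,\dots,1}$. The arguments in their formulas involve roots of the variables. For $n\le 2d+1$ there are also formulas with rational arguments.

We determine exactly when rational arguments suffice. For $n\ge 2d+2$ this happens only in the trivial case where at most one $k_i$ exceeds $1$. In particular $\Li_{4,2}$ cannot be expressed through $\Li_{5,1}$ and $\Li_6$ with arguments in $\R(x_1,x_2)$.

Moreover, reductions with rational arguments that do not raise the depth need exponentially many functions of weight $n$. With roots, $\lfloor n/2\rfloor$ functions are enough.

The obstruction comes from the degree of a real function, viewed as a map of circles. This one invariant defines a linear functional on the symbols of classical polylogarithms in every even weight.
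\end{abstract}

\section{Introduction and main results}

\subsection{Multiple polylogarithms and their reductions}

\paragraph{Identities modulo products.}
Let $x_1,\dots,x_d$ be independent variables, and let $\Omega$ be an algebraic closure of $\C(x_1,\dots,x_d)$. We consider linear relations, with complex coefficients, between multiple polylogarithms of a fixed weight with arguments in $\Omega^*$.

A relation \emph{modulo products} means a relation between their symbols, taken modulo constants and shuffle products; see Section 2.1. An identity modulo products between branches of the functions gives such a relation. So does an identity in the Lie coalgebra of formal multiple polylogarithms. Our negative results therefore hold in these settings as well.

\emph{Modulo lower depth} means that we also discard all multiple polylogarithms of smaller depth, with arbitrary arguments in $\Omega^*$.

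Throughout the paper $F\subset\Omega$ is a finite extension of $\R(x_1,\dots,x_d)$ of odd degree. The main case is $F=\R(x_1,\dots,x_d)$.

\begin{definition}
Let $k=(k_1,\dots,k_d)$ be positive integers with sum $n$. The function $\Li_k(x_1,\dots,x_d)$ is \emph{reducible over $F$} if, modulo products and lower depth, it is a linear combination of functions
$$
\Li_{n-d+1,1,\dots,1}(f_1,\dots,f_d),\qquad f_i\in F^*.
$$
\end{definition}

\begin{theorem}\label{A}
Let $d\ge2$. The function $\Li_k(x_1,\dots,x_d)$ is reducible over $F$ if and only if $n\le 2d+1$ or at most one of the $k_i$ is greater than $1$.
\end{theorem}

The new part is ``only if''. The case $n\le 2d+1$ is due to Rudenko \cite{R}, and the other reducible case is a standard cyclic symmetry.

\vskip2mm
\noindent{\bf Examples.} 1. If $a,b\ge2$ and $a+b=n\ge6$, then $\Li_{a,b}(x_1,x_2)$ is not a combination of products, classical polylogarithms, and functions $\Li_{n-1,1}$ with real rational arguments.

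2. In weight six the obstruction is already visible in one variable. For $f\in\R(t)$ let $\deg f$ be the topological degree of the map $f:\R\PP^1\to\R\PP^1$. There is a linear functional $J$ that kills products and all $\Li_6$, and satisfies
\begin{equation}\label{J}
J\bigl(\Li_{5,1}(f,g)\bigr)=0,\qquad
J\bigl(\Li_{4,2}(f,g)\bigr)=\alpha\gamma-\alpha\beta-2\beta\gamma
\end{equation}
for all $f,g\in\R(t)^*$. Here $\alpha=\deg f$, $\beta=\deg g$ and $\gamma=\deg(fg)$. For instance, $J(\Li_{4,2}(t,1))=1$.

\paragraph{The number of functions.}
By a \emph{function of type $(n,d)$} we mean a linear combination $G=\sum_k c_k\Li_k$ of multiple polylogarithms of weight $n$ and depth $d$, all evaluated at the same $d$ arguments. Such functions $G_1,\dots,G_s$ \emph{generate over $F$} if every multiple polylogarithm of weight $n$ and depth $d$ with arguments in $F^*$ is, modulo products and lower depth, a linear combination of the $G_j(f_1,\dots,f_d)$ with $f_i\in F^*$.

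\begin{theorem}\label{B}
Let $d\ge1$ and $n\ge2d$. If $s$ functions of type $(n,d)$ generate over $F$, then
$$
s\ \ge\ \frac{2d+1}{d}\binom{3d}{d}^{-1}\binom{\lfloor n/2\rfloor-1}{d-1}.
$$
\end{theorem}

There are $\binom{n-1}{d-1}$ indices of weight $n$ and depth $d$. So for fixed $d$ the least number of generators has order of growth exactly $n^{d-1}$. In depth two the bound is $s\ge(\lfloor n/2\rfloor-1)/6$.

\begin{corollary}\label{Cexp}
Let $n\ge2$. For each $d\le n/2$ choose functions of type $(n,d)$ that generate over $F$. The total number of functions chosen is at least
$$
\frac{8}{27}\Bigl(\frac{31}{27}\Bigr)^{\lfloor n/2\rfloor-1}.
$$
\end{corollary}

\subsection{Earlier work and related problems}

Two kinds of reductions are known.

\vskip2mm
i) \emph{Reductions with rational arguments.} In weight five, Charlton \cite{Ch} expressed $\Li_{3,2}$ through $\Li_{4,1}$ and $\Li_5$. Charlton, Gangl and Radchenko \cite{CGR} showed that these two functions suffice in weight five. In weights six and seven they obtained the lists
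$$
\Li_{4,1,1},\ \Li_{4,2},\ \Li_{5,1},\ \Li_6
\qquad\text{and}\qquad
\Li_{5,1,1},\ \Li_{5,2},\ \Li_{6,1},\ \Li_7,
$$
written there as iterated integrals. Each list has two functions of depth two. Rudenko \cite{R} reduced every multiple polylogarithm of weight $n$ to depth $\lfloor n/2\rfloor$, with a single function in that depth.

\vskip2mm
ii) \emph{Reductions with roots.} Charlton, Gangl, Radchenko and Rudenko \cite[Conjecture 1]{CGRR} conjectured that $\Li_{n-d+1,1,\dots,1}$ suffices in every depth, and proved this for $d=2$. Charlton, Radchenko and Rudenko \cite[Theorem 1]{CRR} proved it for all $d$. The arguments are monomials in $N$-th roots of the variables, and all choices of the roots are allowed.

\vskip2mm
These results leave open whether the roots can be avoided when $n\ge2d+2$. They can be avoided in weight four, although the formula for $\Li_{2,2}$ in \cite{CGRR} contains square roots. The first open case was whether $\Li_{4,2}$ reduces to $\Li_{5,1}$ and $\Li_6$ over $\Q(x_1,x_2)$. Theorem \ref{A} answers the question for all indices. We know of no earlier result showing that a second function of some weight and depth is needed when arbitrary rational arguments are allowed.

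The background of the problem is Goncharov's depth conjecture \cite[Conjecture 7.6]{G1}, which we neither use nor decide. We also leave aside two other questions: reductions with arguments in $\C(x_1,\dots,x_d)$, and formulas that express a function through functions of larger depth.

\subsection{Symbols and degrees}

The iterated cobracket sends a polylogarithm of depth $d$ to a sum of tensor products of $d$ classical polylogarithms. To rule out an identity with unknown arguments, we need linear functionals on classical polylogarithms that can be evaluated at every argument. They must respect all functional equations of $\Li_m$, which are not known for large $m$.

Over the reals the degree gives such a functional:
$$
\Li_m(f)\longmapsto\deg f\qquad(m\text{ even}).
$$
Its value does not depend on $m$. Take an iterated bracket of $d$ of these functionals, and move two units of weight from one of them to another. The value on $\Li_{n-d+1,1,\dots,1}$ does not change, whatever the arguments are. The value on other polylogarithms does change. In \cite{CGRR} the different weights are separated by distribution relations, which require roots. The degree shows that over $F$ they cannot be separated.

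\paragraph{The plan of the paper.}
Section 2 recalls symbols and correlators, and computes brackets of functionals. Section 3 constructs the degree functionals. Section 4 contains the proofs of the results stated above.

\section{Symbols and the depth filtration}

\subsection{Symbols and correlators}

\paragraph{Symbols modulo constants.}
We use the formalism of \cite[Section 3]{G3}. The group $V=\Omega^*/\C^*$ is a $\Q$-vector space. Let $\LL=\bigoplus_{n\ge1}\LL_n$ be the quotient of $\bigoplus_{n\ge1}V^{\otimes n}$ by shuffle products. It is a Lie coalgebra with the cobracket
$$
\delta[v_1|\dots|v_n]=\sum_{i=1}^{n-1}[v_1|\dots|v_i]\wedge[v_{i+1}|\dots|v_n].
$$
From now on a polylogarithm or an iterated integral stands for its symbol in $\LL$. Thus $\Li_m(f)=-[1-f|f|\dots|f]$ for $f\ne0,1$, and $\Li_m(1)=0$. Hence
\begin{equation}\label{dLi}
\delta\Li_2(f)=f\wedge(1-f),\qquad
\delta\Li_m(f)=\Li_{m-1}(f)\wedge f\quad(m\ge3).
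\end{equation}

\paragraph{Correlators.}
For $z_0,\dots,z_n\in\Omega$ there is an element $\Cor(z_0,\dots,z_n)\in\LL_n$, the symbol of Goncharov's correlator. We need the following facts; see \cite[Sections 2.1 and 2.2]{MR}. The correlator is invariant under cyclic shifts. For $n\ge2$ it is invariant under affine transformations of the $z_i$. Further,
\begin{gather}
\delta\Cor(z_0,\dots,z_n)=\sum_{\rm cyclic}\ \sum_{i=1}^{n-1}
\Cor(z_0,\dots,z_i)\wedge\Cor(z_0,z_{i+1},\dots,z_n),\label{dCor}\\
I(z_0;z_1,\dots,z_n;z_{n+1})=\Cor(z_1,\dots,z_{n+1})-\Cor(z_0,\dots,z_n).\label{ICor}
\end{gather}
Write $0^p$ for a string of $p$ zeros. If $b_0=1$ and $b_i=f_1\cdots f_i$, then
\begin{equation}\label{LiI}
\Li_k(f_1,\dots,f_d)=(-1)^dI(0;b_0,0^{k_1-1},\dots,b_{d-1},0^{k_d-1};b_d).
\end{equation}

Let $D_r$ be the span of the correlators of weight at least two with at most $r+1$ nonzero entries. By (\ref{ICor}) and (\ref{LiI}), it contains the multiple polylogarithms of depth at most $r$ and weight at least two. We have $D_0=0$, since a correlator with one nonzero entry can be rescaled to a constant.

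\paragraph{Generating series.}
For $b_0,\dots,b_r\in\Omega^*$ put
$$
C(b_0,\dots,b_r\,|\,t_0,\dots,t_r)=\sum_{\kappa_i\ge0}
\Cor(b_0,0^{\kappa_0},\dots,b_r,0^{\kappa_r})\,t_0^{\kappa_0}\cdots t_r^{\kappa_r}.
$$
We picture the $b_i$ at the vertices of a convex polygon, with $t_i$ on the side from $b_i$ to $b_{i+1}$. Indices are taken modulo $r+1$. By (\ref{ICor}) and (\ref{LiI}),
\begin{equation}\label{coef}
\Li_k(f_1,\dots,f_d)\equiv(-1)^d\,\bigl[t_0^{k_1-1}\cdots t_{d-1}^{k_d-1}t_d^0\bigr]\,C(b\,|\,t)\pmod{D_{d-1}},
\end{equation}
where the square brackets extract a coefficient.

\begin{lemma}\label{depthone}
For $m\ge2$ the weight $m$ part of $C(b,a\,|\,s,t)$ is $-\Li_m(a/b)\,(s-t)^{m-1}$.
\end{lemma}

\begin{proof}
For $p+q\ge1$ put $c_{p,q}=\Cor(b,0^p,a,0^q)$. By (\ref{ICor}) it equals $I(0;0^q,b,0^p;a)$. The shuffle product with $I(0;0;a)$ gives
$$
(p+1)c_{p+1,q}+(q+1)c_{p,q+1}=0\qquad(p,q\ge0).
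$$
So the weight $m$ part is killed by $\partial_s+\partial_t$. Its coefficient at $s^{m-1}$ is $c_{m-1,0}=-\Li_m(a/b)$.
\end{proof}

\subsection{Brackets of functionals}

A \emph{functional of weight $m$} is a linear map $\LL_m\to\Q$. We extend it by zero to the other weights, and by linearity to complex coefficients. If $\delta\xi=\sum\xi'\wedge\xi''$, put
$$
[\varphi,\psi](\xi)=\sum\bigl(\varphi(\xi')\psi(\xi'')-\varphi(\xi'')\psi(\xi')\bigr).
$$
Let $C=C(b_0,\dots,b_r\,|\,t_0,\dots,t_r)$ with $r\ge2$. Deleting the vertex $b_i$ merges the sides labelled $t_{i-1}$ and $t_i$. Denote the series of the smaller polygon by $C_i^-$ if the label $t_{i-1}$ is discarded, and by $C_i^+$ if $t_i$ is discarded.

The next lemma is a form of the cobracket of Goncharov's dihedral Lie coalgebra \cite{G2}. For its first assertion see also \cite[Proposition 4.1]{MR}.

\begin{lemma}\label{rec}
Let $\varphi_1,\dots,\varphi_r$ be functionals of weights at least two. Put $\Phi_1=\varphi_1$ and $\Phi_j=[\varphi_j,\Phi_{j-1}]$. Then $\Phi_r$ vanishes on $D_{r-1}$. For $r\ge2$,
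\begin{equation}\label{recursion}
\begin{split}
\Phi_r(C)=\sum_{i=0}^r\Bigl(&\varphi_r\bigl(C(b_{i-1},b_i\,|\,t_{i-1},t_i)\bigr)\,\Phi_{r-1}(C_i^-)\\
&-\varphi_r\bigl(C(b_{i+1},b_i\,|\,t_{i-1},t_i)\bigr)\,\Phi_{r-1}(C_i^+)\Bigr).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $r$, starting from $D_0=0$. A term of (\ref{dCor}) contributes to $\Phi_r$ only if the factor given to $\varphi_r$ has at least two nonzero entries and the factor given to $\Phi_{r-1}$ has at least $r$. The two factors share one entry. So the correlator needs at least $r+1$ nonzero entries, which is the first assertion.

If it has exactly $r+1$, the shared entry must be some $b_i$. The terms of $\delta C$ with shared entry $b_i$ and with the cut in the $j$-th string of zeros add up to
$$
C(b_i,\dots,b_j\,|\,t_i,\dots,t_j)\wedge
C(b_i,b_{j+1},\dots,b_{i-1}\,|\,t_j,t_{j+1},\dots,t_{i-1}).
$$
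The factor given to $\varphi_r$ must have exactly two nonzero entries. If it is the first factor, then $j=i+1$ and the second factor is $C_{i+1}^-$. If it is the second, then $j=i-2$ and the first factor is $C_{i-1}^+$. Shifting the index in each case gives (\ref{recursion}).
\end{proof}

\section{Degrees of real functions and classical polylogarithms}

\subsection{Functional equations on a real curve}

Let $X$ be a smooth projective geometrically connected curve over $\R$, and let $\Gamma$ be an oriented connected component of $X(\R)$. For $f\in\R(X)$ let $\deg_\Gamma f$ be the degree of the map of circles $f:\Gamma\to\R\PP^1$. Note that $\deg_\Gamma(1/f)=-\deg_\Gamma f$, and that $\deg_\Gamma f=0$ if $f$ is bounded on $\Gamma$.

Put $U=\R(X)^*\otimes\Q$ and $U_0=\R^*\otimes\Q$.

\begin{proposition}\label{degree}
Let $m\ge2$ be even, $c_i\in\Q$ and $f_i\in\R(X)\setminus\{0,1\}$. Suppose that
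$$
\omega=\sum_ic_i\,f_i^{\,m-2}\otimes\bigl(f_i\wedge(1-f_i)\bigr)\in\Sym^{m-2}U\otimes\Lambda^2U
$$
has zero image in $\Sym^{m-2}(U/U_0)\otimes\Lambda^2(U/U_0)$. Then $\sum_ic_i\deg_\Gamma f_i=0$.
\end{proposition}

Here the powers are taken in the symmetric algebra. We first deal with the constants.

\begin{lemma}\label{constants}
Under this hypothesis $\omega\in\Sym^{m-2}U\otimes\Lambda^2U_0$.
\end{lemma}

\begin{proof}
Choose a decomposition $U=U_0\oplus U_1$. Let $B\subset\Lambda^2U$ be the span of the elements $f\wedge(1-f)$.

Suppose that $\theta\in B$ has zero component in $\Lambda^2U_1$. Write $\theta=\theta_0+\sum_lu_l\wedge g_l$, where $\theta_0\in\Lambda^2U_0$, the $u_l\in U_0$ are linearly independent, and $g_l\in U_1$. The tame symbol at a closed point $p$ vanishes on $B$. It sends $\theta$ to $\pm\sum_l\operatorname{ord}_p(g_l)\,u_l$ in $\R(p)^*\otimes\Q$. So every $g_l$ has zero divisor, and $g_l=0$. Thus the component of $\theta$ in $U_0\wedge U_1$ vanishes too.

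Now write $\omega=\sum_j\omega_j$ with
$$
\omega_j\in\Sym^jU_0\otimes\Sym^{m-2-j}U_1\otimes B.
$$
Let $\alpha_j$ and $\beta_j$ be the components of $\omega_j$ with last factor in $\Lambda^2U_1$ and in $U_0\wedge U_1$ respectively. We have just shown that $\alpha_j=0$ implies $\beta_j=0$. By hypothesis $\alpha_0=0$.

Regard $\Sym U\otimes\Lambda U$ as the algebra of polynomial differential forms in the elements of $U$. Its differential is $\mathrm d=\mathrm d_0+\mathrm d_1$, according to the two groups of variables. Each term of $\omega$ has the form $u^{m-2}\,\mathrm du\wedge\mathrm dv$, so $\omega$ is closed. The component of $\mathrm d\omega$ with last factor in $U_0\wedge\Lambda^2U_1$ gives
$$
\mathrm d_0\alpha_{j+1}+\mathrm d_1\beta_j=0.
$$
If $\beta_j=0$, the coefficients of $\alpha_{j+1}$ do not depend on the variables in $U_0$. They are homogeneous of degree $j+1$ in these variables, so $\alpha_{j+1}=0$. By induction all $\alpha_j$ and $\beta_j$ vanish.
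\end{proof}

\begin{proof}[Proof of Proposition \ref{degree}]
Consider the following form on $\R\PP^1\setminus\{0,1,\infty\}$:
$$
\eta_m=\log^{m-2}|z|\,\bigl(\log|z|\;\mathrm d\log|1-z|-\log|1-z|\;\mathrm d\log|z|\bigr).
$$
Up to a constant factor it is the differential of the real polylogarithm of Rogers type \cite{Z}. Its singularities at $0$ and $1$ are at worst powers of logarithms, and it changes sign under $z\mapsto1/z$. So it is absolutely integrable on $\R\PP^1$.

The form $\eta_2$ is positive on $(0,1)$. It changes sign under the orientation-reversing maps $z\mapsto1/z$ and $z\mapsto1-z$, so it is positive on the other two intervals as well. Since $m$ is even, it follows that $A_m=\int_{\R\PP^1}\eta_m>0$.

The linear map
$$
g_1\cdots g_{m-2}\otimes(g\wedge h)\longmapsto
\prod_l\log|g_l|\cdot\bigl(\log|g|\;\mathrm d\log|h|-\log|h|\;\mathrm d\log|g|\bigr)
$$
kills $\Sym^{m-2}U\otimes\Lambda^2U_0$. By Lemma \ref{constants}, $\sum c_if_i^*\eta_m=0$ on $\Gamma$ outside a finite set. Each $f_i$ is constant or piecewise monotone on $\Gamma$, so $\int_\Gamma f_i^*\eta_m=A_m\deg_\Gamma f_i$. Integration over $\Gamma$ gives the result.
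\end{proof}

\subsection{The degree functionals}

\paragraph{Passing to a curve.}
Any finite subset of $F$ lies in a subfield $F_0$ that has odd degree over $K(x_1,\dots,x_d)$ for some finitely generated field $K\subset\R$. Indeed, write $F=\R(x_1,\dots,x_d)(y)$. Let $K$ contain the real numbers that occur in the minimal polynomial of $y$ and in expressions for the given elements, and put $F_0=K(x_1,\dots,x_d)(y)$. Fix such a field $F_0$.

\begin{definition}
A \emph{degree function} is a map $\rho:F_0^*\to\Z$ of the form $\rho(f)=\deg_\Gamma\iota(f)$. Here $X$ and $\Gamma$ are as in Section 3.1, and $\iota:F_0\to\R(X)$ is an embedding over $K$.
\end{definition}

Degree functions are not homomorphisms. Their values on monomials can be prescribed as follows.

\begin{lemma}\label{exist}
Let $g_1,\dots,g_d\in\Q(t)^*$. There are a degree function $\rho$ and an odd integer $N$ such that
$$
\rho(x_1^{\nu_1}\cdots x_d^{\nu_d})=N\deg(g_1^{\nu_1}\cdots g_d^{\nu_d})\qquad\text{for all }\nu\in\Z^d.
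$$
\end{lemma}

\begin{proof}
Choose positive real numbers $c_1,\dots,c_d$ that are algebraically independent over $K$. Then $x_i\mapsto c_ig_i$ embeds $K(x_1,\dots,x_d)$ in $\R(t)$. The corresponding base change of $F_0$ is a product of fields, and one of them has odd degree over $\R(t)$. This field does not contain $\C$, so it is the function field of a geometrically connected curve $X$.

A general point of $\R\PP^1$ has an odd number of real preimages in $X$. So some component $\Gamma$ of $X(\R)$ maps to $\R\PP^1$ with odd degree $N$. Degrees multiply under composition, and a positive constant factor does not change the degree.
\end{proof}

\paragraph{The functionals.}
Fix a linear map $\lambda:V\to\Q$ with $\lambda(x_i)=1$ for all $i$. For a degree function $\rho$ and $m\ge2$ put
$$
w_{\rho,m}(f)=\begin{cases}\rho(f)&\text{if $m$ is even},\\ \rho(f)\lambda(f)&\text{if $m$ is odd}.\end{cases}
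$$
This depends on $m$ only through its parity. Also $w_{\rho,m}(1/f)=(-1)^{m-1}w_{\rho,m}(f)$.

\begin{proposition}\label{phi}
There is a functional $\varphi_{\rho,m}$ of weight $m$ such that
\begin{equation}\label{phiC}
\varphi_{\rho,m}\bigl(C(b,a\,|\,s,t)\bigr)=w_{\rho,m}(a/b)\,(s-t)^{m-1}\qquad\text{for all }a,b\in F_0^*.
\end{equation}
\end{proposition}

\begin{proof}
We show that $\Li_m(f)\mapsto-w_{\rho,m}(f)$, for $f\in F_0^*$, is well defined on the span of these symbols. By Lemma \ref{depthone}, any linear extension of this map to $\LL_m$ satisfies (\ref{phiC}).

Suppose that $\sum c_i\Li_m(f_i)=0$. We may omit the terms with $f_i=1$.

Let $m$ be even. Iterating (\ref{dLi}) gives
$$
\sum c_i\,f_i^{\,m-2}\otimes\bigl(f_i\wedge(1-f_i)\bigr)=0\quad\text{in }\Sym^{m-2}V\otimes\Lambda^2V.
$$
This relation involves only the subspace $\bigl(F_0^*/(F_0\cap\C)^*\bigr)\otimes\Q$ of $V$. The elements of $F_0\cap\C$ are algebraic over $K$, so $\iota$ sends them to constants. Hence $\iota$ maps this subspace to $U/U_0$. Proposition \ref{degree} gives $\sum c_i\rho(f_i)=0$.

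If $m$ is odd, (\ref{dLi}) gives $\sum c_i\lambda(f_i)\Li_{m-1}(f_i)=0$, and the even case applies.
\end{proof}

\section{The obstruction}

\subsection{Iterated brackets of the degree functionals}

For degree functions $\rho=(\rho_1,\dots,\rho_r)$ and integers $m=(m_1,\dots,m_r)$ with all $m_j\ge2$, put
$$
\Phi_{\rho,m}=[\varphi_{\rho_r,m_r},[\dots,[\varphi_{\rho_2,m_2},\varphi_{\rho_1,m_1}]\dots]].
$$
This is a functional of weight $m_1+\dots+m_r$. By Lemma \ref{rec} it kills all of $D_{r-1}$, including the correlators with entries outside $F_0$.

An \emph{edge} of the polygon $(b_0,\dots,b_r)$ is a side or a diagonal. For an edge $e=\{p,q\}$ with $p<q$, put $b_e=b_q/b_p$. A \emph{noncrossing tree} is a spanning tree on the vertices whose edges do not cross. The number of these trees is $T_r=\frac1{2r+1}\binom{3r}{r}$; see \cite{N}.

\begin{lemma}\label{trees}
For $b_0,\dots,b_r\in F_0^*$ there is a finite expansion
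\begin{equation}\label{expansion}
\Phi_{\rho,m}\bigl(C(b\,|\,t)\bigr)=\sum_\sigma\varepsilon_\sigma\prod_{j=1}^r
w_{\rho_j,m_j}(b_{e_{\sigma,j}})\,\ell_{\sigma,j}^{\,m_j-1}.
\end{equation}
Here $\varepsilon_\sigma=\pm1$, each $\ell_{\sigma,j}$ is a difference of two of the $t_i$, and the edges $e_{\sigma,1},\dots,e_{\sigma,r}$ form a noncrossing tree. These data do not depend on $\rho$, $m$ or $b$.
\end{lemma}

\begin{proof}
Use induction on $r$, with (\ref{recursion}) and (\ref{phiC}). Each step joins the deleted vertex to one of its neighbours, which keeps the tree noncrossing. If a ratio occurs in the wrong order, use
$$
w_{\rho,m}(1/f)(s-t)^{m-1}=w_{\rho,m}(f)(t-s)^{m-1}.\qedhere
$$
\end{proof}

We call $m$ and $m'$ \emph{similar} if they have the same sum and $m_j\equiv m'_j\pmod2$ for all $j$.

\begin{corollary}\label{kills}
Let $m$ and $m'$ be similar, of length $d$ and sum $n$. Then $\Phi_{\rho,m}-\Phi_{\rho,m'}$ vanishes on $\Li_{n-d+1,1,\dots,1}(f_1,\dots,f_d)$ for all $f_i\in F_0^*$.
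\end{corollary}

\begin{proof}
The polynomial (\ref{expansion}) is homogeneous of degree $n-d$. By (\ref{coef}) we need its value at $t=(1,0,\dots,0)$. At this point every $\ell_{\sigma,j}$ is $0$ or $\pm1$. Since $m_j\ge2$, each factor in (\ref{expansion}) depends on $m_j$ only through its parity.
\end{proof}

\paragraph{Isolating one term.}
A \emph{test polygon} is a sequence $b_0,\dots,b_r\in F_0^*$ for which the numbers $\lambda(b_i)$ are distinct. A degree function $\rho$ is \emph{supported on the edge $e$} of this polygon if $\rho(b_e)\ne0$ and $\rho(b_{e'})=0$ for every other edge $e'$. The same then holds for each $w_{\rho,m}$.

\begin{lemma}\label{peel}
Let $r\ge2$, and let $\rho_1,\dots,\rho_r$ be supported on edges $e_1,\dots,e_r$ of a test polygon $(b_0,\dots,b_r)$. Suppose that $e_r$ is a side with ends $p$ and $q$, and that $p\in e_1\cup\dots\cup e_{r-1}$. Let $t_g$ be the label of this side, and $t_h$ the label of the other side at $q$. Then
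\begin{equation}\label{peeling}
\Phi_{\rho,m}\bigl(C(b\,|\,t)\bigr)=c\,(t_g-t_h)^{m_r-1}\,
\Phi_{(\rho_1,\dots,\rho_{r-1}),(m_1,\dots,m_{r-1})}(C').
\end{equation}
Here $C'$ is obtained by deleting $b_q$ and $t_g$. The constant $c$ is nonzero and depends on $m$ only through the parity of $m_r$. If also $q\in e_1\cup\dots\cup e_{r-1}$, both sides vanish.
\end{lemma}

\begin{proof}
By (\ref{expansion}), the inner bracket vanishes on any subpolygon that omits an end of one of $e_1,\dots,e_{r-1}$. By (\ref{phiC}), only two terms of (\ref{recursion}) can be nonzero: the one that joins $p$ to $q$ and deletes $p$, and the one that joins them and deletes $q$. The first is zero by the remark just made. The second is the right side of (\ref{peeling}), with $c=\pm w_{\rho_r,m_r}(b_{e_r})$. The same remark gives the last assertion.
\end{proof}

\noindent{\bf Example.}
For $X=\PP^1$, Proposition \ref{degree} gives functionals $\varphi_2,\varphi_4$ that satisfy (\ref{phiC}) for all real rational functions, with $w=\deg$. Put $J=[\varphi_4,\varphi_2]$ and $n_i=\deg(b_{i+1}/b_i)$. Formula (\ref{recursion}) becomes
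$$
J\bigl(C(b_0,b_1,b_2\,|\,t)\bigr)=\sum_{i\in\Z/3}n_in_{i+1}\,P(t_i-t_{i+2},\,t_{i+1}-t_{i+2}),
$$
where $P(u,v)=uv^3-u^3v$. Take $b=(1,f,fg)$, so that $(n_0,n_1,n_2)=(\alpha,\beta,-\gamma)$. The coefficients at $t_0^4$ and $t_0^3t_1$ give (\ref{J}).

\subsection{Proof of Theorem \ref{A}}

\paragraph{The irreducible cases.}
Put $a_0=1$ and $a_i=x_1\cdots x_i$. This is a test polygon, since $\lambda(a_i)=i$.

Each of its edges $\{p,q\}$ supports a degree function. To see this, put
$$
h_p=1-t^2,\qquad h_q=2t,\qquad h_l=1+t^2\quad(l\ne p,q),
$$
and apply Lemma \ref{exist} with $g_i=h_i/h_{i-1}$. The ratio $h_q/h_p$ has degree $2$. For any other edge, the ratio or its inverse is bounded and has degree $0$. In the next proposition we use only these degree functions.

\begin{proposition}\label{detect}
Let $b=(b_0,\dots,b_r)$ be a subpolygon of $(a_0,\dots,a_d)$, with $r\ge2$. Let $\kappa_0,\dots,\kappa_r$ be nonnegative integers, at least two of them positive, with sum $|\kappa|\ge r+2$. Then there are similar sequences $m,m'$ and degree functions $\rho_1,\dots,\rho_r$ such that
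$$
[t^\kappa]\,(\Phi_{\rho,m}-\Phi_{\rho,m'})\bigl(C(b\,|\,t)\bigr)\ne0.
$$
The $\rho_j$ are supported on edges of $b$ that together cover all its vertices.
\end{proposition}

\begin{proof}
We use induction on $r$.

Let $r=2$. Name the three sides $g,h,l$ so that $\kappa_g\ge\kappa_h\ge\kappa_l$. Then $\kappa_g\ge2$ and $\kappa_h\ge1$. Let $\rho_2$ be supported on the side $g$, and $\rho_1$ on the side $l$. For $1\le\mu\le|\kappa|-1$ take $m=(|\kappa|-\mu+1,\ \mu+1)$. Lemma \ref{peel} and (\ref{phiC}) give
$$
\Phi_{\rho,m}\bigl(C(b\,|\,t)\bigr)=c\,(t_g-t_h)^\mu(t_l-t_h)^{|\kappa|-\mu},\qquad c\ne0.
$$
The coefficient at $t^\kappa$ is
$$
(-1)^{\kappa_h}\,c\,\binom{\mu}{\kappa_g}\binom{|\kappa|-\mu}{\kappa_l}.
$$
Put $\mu_0=\max(\kappa_g,3)$. Both $\mu_0$ and $\mu_0-2$ lie in the allowed range, and they give similar sequences. The coefficient is nonzero for $\mu=\mu_0$, because $\kappa_g\le\mu_0\le\kappa_g+\kappa_h$. It is zero for $\mu=\mu_0-2$, because $\mu_0-2<\kappa_g$.

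Let $r\ge3$. We choose adjacent sides $g,h$ and an integer $\mu\ge1$ in one of three ways.
\begin{enumerate}
\item If there are adjacent sides with $\kappa_g=0$ and $\kappa_h\ge2$, take them and put $\mu=1$.
\item If at least three exponents are positive and some $\kappa_g=1$, take this $g$, either neighbour $h$, and $\mu=1$.
\item If all exponents are at least $2$, take any adjacent $g,h$ and put $\mu=\kappa_g$.
\end{enumerate}
One of these cases always applies. If exactly two exponents are positive, the larger is at least $3$ and has a zero neighbour, so case 1 applies. If at least three are positive and none equals $1$, then case 1 or case 3 applies.

Define $\kappa'$ by deleting $\kappa_g$ and replacing $\kappa_h$ with $\kappa_h+\kappa_g-\mu$. In each case $\kappa'$ has at least two positive entries and $|\kappa'|\ge r+1$. In case 3 this follows from $|\kappa'|\ge2r$.

Delete the vertex common to $g$ and $h$, together with the label $t_g$. Apply the induction hypothesis to the smaller polygon and to $\kappa'$. It gives $\rho_1,\dots,\rho_{r-1}$ and two similar sequences. The difference of the corresponding values is a polynomial $\Psi$ that does not involve $t_g$ and has $[t^{\kappa'}]\Psi\ne0$.

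Let $\rho_r$ be supported on the side $g$, and extend both sequences by $m_r=m'_r=\mu+1$. The supporting edges now cover all vertices of $b$. By Lemma \ref{peel},
$$
(\Phi_{\rho,m}-\Phi_{\rho,m'})\bigl(C(b\,|\,t)\bigr)=c\,(t_g-t_h)^\mu\,\Psi.
$$
Its coefficient at $t^\kappa$ is $\pm c\binom{\mu}{\kappa_g}[t^{\kappa'}]\Psi$, which is not zero.
\end{proof}

Now let $n\ge2d+2$, and let at least two of the $k_i$ exceed $1$. Suppose that $\Li_k(x_1,\dots,x_d)$ is reducible over $F$. Choose $F_0$ to contain the arguments of all terms $\Li_{n-d+1,1,\dots,1}$ in the reduction. Apply Proposition \ref{detect} to the whole polygon and to
$$
\kappa=(k_1-1,\dots,k_d-1,0),\qquad|\kappa|=n-d\ge d+2.
$$
By (\ref{coef}), the resulting functional $\Phi_{\rho,m}-\Phi_{\rho,m'}$ is nonzero on $\Li_k(x_1,\dots,x_d)$. By Lemma \ref{rec} and Corollary \ref{kills}, it vanishes on every term of the reduction. This is a contradiction.

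\paragraph{The reducible cases.}
Suppose that at most one $k_i$ exceeds $1$. Then all zeros of the correlator in (\ref{coef}) are consecutive. A cyclic shift identifies $\Li_k$, modulo lower depth, with $\Li_{n-d+1,1,\dots,1}$ at Laurent monomials in the $x_i$.

For $n\le2d+1$ we quote Rudenko's formulas \cite[Theorem 1.2 and Section 5]{R}. Put $h=\lfloor n/2\rfloor$. They express a multiple polylogarithm of weight $n$ through quadrangular polylogarithms of at most $2h+2$ points. They then express each of these through correlators $\Cor(0^{n-h},b_0,\dots,b_h)$ and terms of depth less than $h$. All arguments are rational functions over $\Q$ of the original ones. When points collide, each term keeps its form or drops in depth \cite[Section 2.2]{MR}.

If $h<d$, then $\Li_k$ vanishes modulo lower depth. If $h=d$, then by (\ref{coef}) these correlators are, up to sign and lower depth, values of $\Li_{n-d+1,1,\dots,1}$ at elements of $\Q(x_1,\dots,x_d)^*$. This completes the proof of Theorem \ref{A}. \qed

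\subsection{Proof of Theorem \ref{B} and Corollary \ref{Cexp}}

Let $M$ be the set of sequences $(m_1,\dots,m_d)$ with sum $n$ in which all $m_j\ge2$ and $m_2,\dots,m_d$ are even. Let $\Pi$ be the set of permutations of $\{1,\dots,d\}$ that fix $1$. Then
$$
|M|=\binom{\lfloor n/2\rfloor-1}{d-1},\qquad|\Pi|=(d-1)!.
$$
Suppose that $G_1,\dots,G_s$ generate over $F$. Express through them each of the elements
$$
\xi_{\tau,k}=\Li_k(x_{\tau(1)},\dots,x_{\tau(d)}),\qquad\tau\in\Pi,\ k\in M.
$$
Choose $F_0$ to contain all arguments of the $G_j$ in these expressions.

\paragraph{A dual family of functionals.}
For $1\le i\le d$, apply Lemma \ref{exist} with $g_i=t$ and $g_l=1/(1+t^2)$ for $l\ne i$. We get a degree function $\rho_i$ such that, for nonempty $S\subset\{1,\dots,d\}$,
$$
\rho_i\Bigl(\prod_{l\in S}x_l\Bigr)\ne0\iff S=\{i\}.
$$
Indeed, for every other $S$ the product of the $g_l$ is bounded. Put
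$$
\Psi_{\pi,m}=\Phi_{(\rho_{\pi(1)},\dots,\rho_{\pi(d)}),\,m},\qquad\pi\in\Pi,\ m\in M.
$$

\begin{lemma}\label{dual}
The number $\Psi_{\pi,m}(\xi_{\tau,k})$ is nonzero if and only if $\pi=\tau$ and $m=k$.
\end{lemma}

\begin{proof}
The elements $b_j=x_{\tau(1)}\cdots x_{\tau(j)}$, for $0\le j\le d$, form a test polygon. The degree function $\rho_{\tau(j)}$ is supported on its side $\{j-1,j\}$.

Let $d\ge2$. Since $\pi(1)=\tau(1)$, the outermost degree function $\rho_{\pi(d)}$ is supported on a side $\{j-1,j\}$ with $j\ge2$. The vertex $j-1$ lies on another supporting edge. So does the vertex $j$, unless $j=d$. By Lemma \ref{peel}, $\Psi_{\pi,m}(C(b\,|\,t))$ vanishes unless $\pi(d)=\tau(d)$. In that case the lemma removes $b_d$ and $t_{d-1}$ and gives a nonzero multiple of $(t_{d-1}-t_d)^{m_d-1}$ as a factor.

Repeat this step, and use (\ref{phiC}) when two vertices remain. The result is zero for $\pi\ne\tau$. For $\pi=\tau$ it is a nonzero multiple of
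$$
\prod_{j=1}^d(t_{j-1}-t_d)^{m_j-1}.
$$
Put $t_d=0$ and apply (\ref{coef}).
\end{proof}

\paragraph{Counting conditions.}
In each $\Psi_{\pi,m}$ the weight attached to $\rho_1$ has the parity of $n$, and the other weights are even. So the function $w$ attached to $\rho_i$ does not depend on $\pi$ or $m$. Denote it by $w_i$.

Let $f_1,\dots,f_d\in F_0^*$, and put $b_0=1$ and $b_i=f_1\cdots f_i$. By (\ref{coef}) and Lemma \ref{trees},
$$
\Psi_{\pi,m}\bigl(G_j(f_1,\dots,f_d)\bigr)=\sum_{e}A_{j,e}^{\pi,m}\prod_{i=1}^dw_i(b_{e_i}).
$$
Here $e=(e_1,\dots,e_d)$ runs over the $d!\,T_d$ noncrossing trees with numbered edges. The numbers $A_{j,e}^{\pi,m}$ do not depend on the $f_i$.

Suppose that $s\,d!\,T_d<(d-1)!\,|M|$. Then the linear system
$$
\sum_{\pi,m}p_{\pi,m}A_{j,e}^{\pi,m}=0\qquad\text{for all }j\text{ and }e
$$
has a nonzero complex solution. The functional $\sum p_{\pi,m}\Psi_{\pi,m}$ kills $D_{d-1}$ and every value of every $G_j$ at arguments in $F_0^*$. Hence it kills all $\xi_{\tau,k}$, which contradicts Lemma \ref{dual}. Therefore $s\ge|M|/(d\,T_d)$, and this is the bound of Theorem \ref{B}. \qed

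\vskip2mm
Finally, put $h=\lfloor n/2\rfloor$. Since $\binom{3d}{d}\le(27/4)^d$, the sum of these bounds over $1\le d\le h$ is at least
$$
2\sum_{d=1}^h\binom{h-1}{d-1}\Bigl(\frac4{27}\Bigr)^d=\frac8{27}\Bigl(\frac{31}{27}\Bigr)^{h-1}.
$$
This proves Corollary \ref{Cexp}. \qed

\end{document}
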